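\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Cyclic branched covers and graph manifolds]{Cyclic branched covers of links whose double branched cover is a graph manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyer, Gordon and Hu showed that if the double branched cover of a prime Seifert link is not an $L$-space, then every cyclic branched cover of the link has a left-orderable fundamental group. We prove the same statement for every prime link whose double branched cover is a graph manifold, and in particular for all prime arborescent links. For these links, this answers the left-orderability part of a question of theirs.
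\end{abstract}
\maketitle

\section{Introduction}

All links in this paper are oriented, non-split links in $S^3$. Let $L=K_1\cup\dots\cup K_l$ have exterior $X(L)$ and oriented meridians $\mu_i$. An epimorphism $\psi:\pi_1(X(L))\to\Z/n$ which kills no $\mu_i$ determines a \emph{cyclic branched cover} $\Sigma_\psi(L)$, written $\Sigma_n(L)$ when every $\psi(\mu_i)=1$. If $L$ is prime these manifolds are irreducible, by the equivariant sphere theorem. The $L$-space Conjecture \cite{BGW,Ju} predicts that each of them has all or none of three properties: its fundamental group is left-orderable ($LO$), it is not an $L$-space ($NLS$), and it carries a co-oriented taut foliation ($CTF$).

Our starting point is the following theorem. A \emph{Seifert link} is one whose exterior is Seifert fibred.

\begin{thm}[{Boyer--Gordon--Hu \cite[Theorem 1.1]{BGH}}]\label{thm:BGH}
If a prime Seifert link $L$ is not an $ADE$ link up to orientation, then every $\pi_1(\Sigma_\psi(L))$ maps non-trivially to $\widetilde{PSL_2}(\R)$, and $\Sigma_\psi(L)$ is $LO$, $NLS$ and $CTF$.
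\end{thm}

The double branched covers of the $ADE$ links have finite fundamental groups. So for Seifert links, left-orderability passes from $\Sigma_2(L)$ to all cyclic branched covers. Boyer, Gordon and Hu ask whether this happens for every prime link \cite[Section 6.3]{BGH}. For $\Sigma_n(L)$ with $n$ even it follows from the branched covering $\Sigma_n(L)\to\Sigma_2(L)$, but in general there is no such map. We answer the question whenever $\Sigma_2(L)$ has no hyperbolic piece. Here Seifert manifolds count as graph manifolds.

\begin{thm}\label{thm:main}
Let $L$ be a prime link such that $\Sigma_2(L)$ is a graph manifold. The following are equivalent.
\begin{enumerate}
\item $\Sigma_2(L)$ is not an $L$-space;
\item $\Sigma_2(L)$ is $LO$;
\item every cyclic branched cover $\Sigma_\psi(L)$ is $LO$.
\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is known \cite{BC,HRRW} and (3) clearly implies (2). Our contribution is that (2) implies (3). Besides the Seifert links, the theorem applies to the arborescent links \cite{BS2}, most of which are hyperbolic and which need be neither fibred nor strongly quasipositive.

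\begin{cor}
If $L$ is a prime arborescent link and $\Sigma_2(L)$ is not an $L$-space, then all cyclic branched covers of $L$ are $LO$.
\end{cor}

An irreducible graph manifold integer homology sphere is $LO$ unless it is $S^3$ or the Poincar\'e sphere \cite{CLW}. These are the double branched covers only of the unknot and of $T(3,5)$, which gives the following.

\begin{cor}
Let $K\neq T(3,5)$ be a prime knot of determinant one such that $\Sigma_2(K)$ is a graph manifold. Then $\Sigma_n(K)$ is $LO$ for all $n\ge2$.
\end{cor}

Here we do not distinguish a knot from its mirror image. Examples include the Conway and Kinoshita--Terasaka knots.

Apart from Theorem \ref{thm:BGH}, the closest earlier results are that all $\Sigma_\psi(L)$ are $LO$ when $L$ is prime and $X(L)$ contains a knotted essential torus \cite{BGH1}, and when the complement of $L$ has a pseudo-Anosov flow with no meridional degeneracy locus \cite{BGH2}. From \cite{BGH2} we take the idea of \emph{recalibration}, which refines a construction of Calegari and Dunfield \cite{CD}: one changes the cyclic orders at the branch points of a tree so that the meridians rotate through prescribed angles. Our use of slopes and of the Bludov--Glass theorem follows Boyer and Clay \cite{BC}.

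The main difficulty is that the tori of $\Sigma_2(L)$ lying over Conway spheres are replaced, in $\Sigma_\psi(L)$, by surfaces of higher genus. We show that an \emph{oriented} simple closed curve on a Conway sphere determines a family of orders along which one can glue. We then realise these families on each piece of a decomposition of $(S^3,L)$.

\subsection*{Organisation of paper}
In Section \ref{sec:blocks} we cut $(S^3,L)$ into blocks and extract slopes from a left-order on $\pi_1(\Sigma_2(L))$. Section \ref{sec:trees} introduces calibrated trees and the boundary conditions used for gluing. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:open} records what it leaves unanswered.

\section{Blocks and slopes}\label{sec:blocks}

By Theorem \ref{thm:BGH} we may assume from now on that $L$ is not a Seifert link. We also assume that $L$ is prime and that $\Sigma_2(L)$ is an $LO$ graph manifold.

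Fix $\psi$ and write $\psi(\mu_i)/n=k_i/n_i\in(0,1)$ in lowest terms. Let $O$ be the orbifold with underlying space $S^3$ and isotropy $\Z/n_i$ along $K_i$, and let $\Gamma=\pi_1(O)$. The homomorphism $\theta=\psi/n:\Gamma\to\Q/\Z$ has kernel $\pi_1(\Sigma_\psi(L))$. Let $O_2$ be the orbifold in which all components have order $2$. A \emph{meridian} is a conjugate of some $\mu_i^{\pm1}$.

A \emph{Conway sphere} is a sphere meeting $L$ transversely in four points. As a suborbifold of $O$ it is Euclidean if all four points have order $2$, and hyperbolic otherwise.

\subsection{The decomposition}
Thicken the union of three discs in $S^3$ with common boundary $h$, and run two vertical strands through each disc. We call the result the \emph{hollow pair}. Its orbifold group is
\[
D_1*_hD_2*_hD_3,\qquad D_j=\gen{a_j}*\gen{b_j},\quad a_jb_j=h,
\]
where $a_j,b_j$ are meridians. It is bounded by Conway spheres $S_1,S_2,S_3$, and the group of $S_j$ is generated by the $D_k$ with $k\ne j$.

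The \emph{ring pair} is obtained from the trivial two-string tangle by drilling out a circle which encloses both strands. Its group is $D*_h\Lambda$, where $D=\gen a*\gen b$, $ab=h$, and $\Lambda=\gen{h,t}\cong\Z^2$ is the group of the boundary torus. The group of its Conway sphere is $D*_h tDt^{-1}$.

In both pairs the slope of $h$ is called \emph{vertical}. There are three kinds of \emph{block}:
\begin{itemize}
\item a \emph{hollow block} is a hollow pair in which some of the spheres, possibly none, are filled with rational tangles whose slopes have distance at least $2$ from $h$;
\item a \emph{ring block} is a ring pair whose sphere may be filled with a rational tangle of non-vertical slope;
\item a \emph{Seifert block} is a Seifert manifold with planar base and non-empty boundary which meets $L$ in fibres.
\end{itemize}

\begin{lemma}\label{lem:blocks}
The pair $(S^3,L)$ can be cut into blocks along Conway spheres and tori disjoint from $L$, all of which are $\pi_1$-injective in both $O_2$ and $O$.
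\end{lemma}

\begin{proof}
The orbifold $O_2$ is cut by incompressible tori and Conway spheres into Seifert fibred orbifolds \cite{MS,BS1,Du}. Let $F$ be the base of one of them. Since $S^3$ contains no Klein bottle and no non-separating closed surface, $F$ is planar and at most one of its boundary circles contains mirrors. If there are no mirrors we have a Seifert block.

Otherwise a fibre bounds a disc in the underlying manifold, so a multiple fibre would give a lens space summand of $S^3$. Hence every cone point of $F$ comes from a component of $L$ which is a regular fibre of the underlying manifold. Arcs in $F$ with ends on the mirrors lie under Conway spheres. Cut along such arcs so as to isolate the corners, the cone points and the boundary circles without mirrors, and to divide the rest into hexagons.

Hexagons give hollow pairs, boundary circles give ring pairs, and corners give rational tangles, which we put back. (If $F$ is an annulus with one whole boundary circle a mirror, and no corners or cone points, we get a ring pair filled with an integral tangle.) A cone point gives a trivial tangle encircled by a component of $L$. This is a hollow pair filled with the tangles $1/2$ and $-1/2$ \cite{BS2}. Product pieces are discarded.

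Each block has incompressible boundary in $O_2$. Compressing discs meet $L$ at most once, so this property does not depend on the orders $n_i$. The equivariant loop theorem gives $\pi_1$-injectivity.
\end{proof}

Thus $\Gamma$ and $\pi_1(O_2)$ are tree products of the groups of the blocks. For a given block we denote these groups by $G\le\Gamma$ and $W\le\pi_1(O_2)$.

\subsection{Admissible slopes}
The group of a Conway sphere in $O_2$ is $\Lambda\rtimes\Z/2$ with $\Lambda\cong\Z^2$. A \emph{slope} is a line in $\Lambda\otimes\R$. Rational slopes correspond to essential simple closed curves on the sphere.

For a hollow block, $W$ is generated by $h$ and the images $r_j$ of the $a_j$, with relations $r_j^2=(r_jh)^2=1$ and one more for each filling. Put
\[
f_1=r_2r_3,\qquad f_2=r_3r_1,\qquad f_3=r_1r_2 .
\]
The lattice of $S_j$ is $\gen{f_j,h}$, and a non-vertical slope is spanned by $f_j-x_jh$ for some $x_j\in\R$. A filled sphere is given the slope of its tangle. Then $x_j=\beta/\alpha\notin\Z$ and the filling relation is $f_j^\alpha=h^\beta$.

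Call the three slopes of a hollow block \emph{admissible} if at least two are vertical, or if none is vertical and one of the following holds:
\begin{enumerate}
\item[(a)] $x_1+x_2+x_3=0$;
\item[(b)] there is an integer $m$ with $m\sum x_j>0$ and $\sum\lceil mx_j\rceil=1$, such that whenever $mx_j$ is an integer, it is coprime to $m$ and $S_j$ is unfilled.
\end{enumerate}

Let $\sh(x)$ denote translation of $\R$ by $x$, and let $\tau$ be the translation number on the group of homeomorphisms commuting with $\sh(1)$. We use the following; see also \cite[Appendix A]{BC}.

\begin{thm}[Jankins--Neumann \cite{JN}, Naimi \cite{Na}]\label{thm:JN}
Suppose that $g_1g_2g_3=\sh(e)$ in this group, where $e\in\Z$ and $\tau(g_j)=y_j\in[0,1)$. If some $y_j=0$ then $e\le1$. Otherwise $e\in\{1,2\}$, and if $e=1$ there are coprime integers $0<A<N$ and a permutation $(A_1,A_2,A_3)$ of $(A,N-A,1)$ such that $y_j\le A_j/N$, with strict inequality when $g_j$ is conjugate to a translation.
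\end{thm}

\begin{prop}\label{prop:slopes}
There are rational slopes on the Conway spheres of the decomposition which are admissible in every hollow block.
\end{prop}

\begin{proof}
A left-order on $\pi_1(\Sigma_2(L))$ determines a slope in each lattice, namely the line separating positive from negative elements. In a hollow block, $h$ is central in $\gen{f_1,f_2,f_3,h}$, and $f_j$ is bounded by powers of $h$ exactly when the $j$th slope is not vertical. As $f_1f_2f_3=1$, there cannot be exactly one vertical slope.

If there is none then $h$ is cofinal, and we get an action on $\R$ with $h=\sh(1)$ and $\tau(f_j)=x_j$. For a filled sphere, $f_j$ is conjugate to a translation. Suppose (a) fails. After inverting the $f_j$, which changes the sign of $m$, we may assume $\sum x_j>0$. Then $e=\sum\lceil x_j\rceil\ge1$, and if $e=1$ we take $m=1$.

Otherwise Theorem \ref{thm:JN}, applied to the $f_j^{-1}\sh(\lceil x_j\rceil)$, shows that $e=2$ and that no $x_j$ is an integer. Apply it again to the $f_j\sh(-\lfloor x_j\rfloor)$, whose product is $\sh(1)$. We obtain
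\[
0<\sum\lceil Nx_j\rceil=-N+\sum\lceil Ny_j\rceil\le -N+\sum A_j=1 .
\]
Hence $\lceil Ny_j\rceil=A_j$. If $Nx_j$ is an integer then $y_j=A_j/N$, so $S_j$ is unfilled and $Nx_j$ is coprime to $N$. Thus (b) holds with $m=N$.

It remains to perturb the irrational slopes to rational ones. Only (a) restricts small perturbations of these slopes, and a block satisfying (a) never has exactly one irrational slope. Work outwards from a root in each tree formed by the spheres with irrational slope. At a block satisfying (a), use one outgoing slope to restore the equation.
\end{proof}

We fix such slopes and regard them as simple closed curves.

\section{Calibrated trees and left-orders}\label{sec:trees}

\subsection{Calibrated trees}
By a \emph{tree} we mean an increasing union of finite topological trees, so branch points may be dense in an arc. An \emph{end} is a class of rays contained in no arc. A tree $T$ is \emph{planar} if the directions at each point are cyclically ordered.

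The \emph{contour} $\Omega(T)$ is the set of pairs $(x,\delta)$, where $\delta$ is a direction at $x$. A walk around a finite planar tree passes each such pair once, and this defines a cyclic order on $\Omega(T)$. Its universal cover $\widetilde\Omega(T)$ is a linearly ordered set with a cofinal deck transformation $z$. A \emph{cut} of $\Omega(T)$ is a $z$-orbit of Dedekind cuts of $\widetilde\Omega(T)$. Each cut is located at a unique point or end of $T$, and each end carries exactly one cut.

If a group $G$ acts on $T$ preserving the cyclic orders, the pairs $(g,\tilde g)$, where $\tilde g$ is a lift of $g$ to $\widetilde\Omega(T)$, form a central extension $\hat G$ of $G$ by $\gen z$.

Let $G$ be the group of a suborbifold of $O$. A planar $G$-tree is \emph{calibrated} if each meridian $\mu$ fixes a point $v_\mu$ of finite valence and rotates the directions there through the fraction $\theta(\mu)$ of a full turn. Then non-trivial powers of $\mu$ fix no other point and no cut. Moreover,
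\begin{equation}\label{eq:lift}
\text{each conjugate $\mu$ of $\mu_i$ has a unique lift $\hat\mu$ with $\hat\mu^{n_i}=z^{k_i}$.}
\end{equation}

For example, if $D=\gen a*\gen b$ is generated by two meridians, its Bass--Serre tree $T_D$ has a unique calibration. The element $ab$ translates along an axis through $v_b,v_a,av_b$, in this order. In any calibrated tree with $v_a\neq v_b$, the $D$-translates of $[v_a,v_b]$ form a copy of $T_D$, because the natural map from $T_D$ is locally injective.

\subsection{Boundary conditions}
Let $S$ be a Conway sphere with group $P\le\Gamma$, and let $\gamma$ be an oriented essential curve on $S$. Then
\[
P=D*_\gamma D',\qquad D=\gen a*\gen b,\quad D'=\gen c*\gen d,\quad \gamma=ab=cd .
\]
Join the attracting ends of the axes of $\gamma$ in $T_D$ and $T_{D'}$ by adding a point, called a \emph{junction}. Repeating this equivariantly, in the pattern of the Bass--Serre tree of $D*_\gamma D'$, gives a calibrated $P$-tree $T_\gamma$. If $S$ is Euclidean it is a line.

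A calibrated tree $T$ \emph{realises} $\gamma$ if $v_b,v_a,v_c,v_d$ are distinct and lie in this order on an arc. If $S$ is Euclidean we also require that the line spanned by their $P$-orbits be contained in no longer line. Reversing $\gamma$ changes the required order to $v_a,v_b,v_d,v_c$.

\begin{lemma}\label{lem:model}
If $v_b,v_a,v_c,v_d$ are distinct and lie in this order on an arc, then their $P$-orbits span a copy of $T_\gamma$ in which the junctions may be lengthened to arcs.
\end{lemma}

\begin{proof}
If the axes of $\gamma$ in $T_D$ and $T_{D'}$ shared a point $x$, both would equal $\bigcup_k[\gamma^kx,\gamma^{k+1}x]$, and $\gamma$ would translate this line in both directions. So they are disjoint. The arc or point between them is $\gamma$-invariant and is therefore attached at an end of each. By the order of the four points, these are the attracting ends. The resulting equivariant map of trees is locally injective, hence injective.
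\end{proof}

In particular, the $P$-orbit $\Omega_\gamma$ of the direction at $v_a$ towards $v_b$ has the same cyclic order in every tree realising $\gamma$. This identifies the extensions $\hat P$ given by all such trees.

\begin{lemma}\label{lem:cut}
If $S$ is hyperbolic, the stabiliser in $P$ of a cut of $\Omega_\gamma$ is trivial or infinite cyclic.
\end{lemma}

\begin{proof}
The stabiliser is torsion-free and fixes a point or end of $T_\gamma$. So it fixes a point or end of a copy of $T_D$ or $T_{D'}$, or else an edge or end of the Bass--Serre tree of $D*_\gamma D'$. The groups $D$ and $D'$ act properly on their trees, and the edge groups are cyclic. In every case the stabiliser is solvable. A torsion-free solvable subgroup of the cocompact Fuchsian group $P$ is cyclic.
\end{proof}

So for hyperbolic $S$, the circle action obtained by completing $\Omega_\gamma$ has no finite orbit. Collapsing the gaps of its minimal set gives a minimal action of $\hat P$ on $\R$ with $z=\sh(1)$, and an equivariant monotone map $\pi:\widetilde\Omega_\gamma\to\R$. Point stabilisers are trivial or infinite cyclic.

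For a group acting on an ordered set, we say that a left-order is \emph{based at} $x$ if $gx>x$ implies $g>1$. To each surface $S$ of the decomposition we now attach a set $\Ord(S)$ of left-orders on a central extension $\hat P$ of its group.
\begin{itemize}
\item If $S$ is a hyperbolic Conway sphere, $\Ord(S)$ consists of the orders based at points of $\R$ for the action just defined.
\item If $S$ is a Euclidean Conway sphere, the lattice $\Lambda$ fixes the ends of $T_\gamma$ and so lifts canonically to $\hat P$, with $\hat P/\Lambda\cong\Z$. Then $\Ord(S)$ consists of the four orders with $z>1$ in which $\gen\gamma$ and $\Lambda$ are convex.
\item If $S$ is a torus with group $\Lambda$, then $\hat P=\Lambda\times\gen z$, and $\Ord(S)$ consists of all orders with $z>1$ in which $\Lambda$ is convex. If $\Lambda$ fixes a cut of a planar tree, we identify its extension with $\hat P$ by using the lifts which fix the lifted cuts.
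\end{itemize}
Each $\Ord(S)$ is invariant under conjugation and closed in the compact space of left-orders. In the first case closedness follows by taking base points in $[0,1]$.

\begin{lemma}\label{lem:reverse}
Reversing an order in $\Ord(S)$ on a convex subgroup $C$ with $z\notin C$ gives an order in $\Ord(S)$. If $S$ is hyperbolic, $C$ fixes the base point.
\end{lemma}

\begin{proof}
In the last two cases $C\le\Lambda$ and the claim is clear. In the first, suppose that $C$ moves the base point $x$. The hull of $Cx$ is then a bounded open interval $I$, and $gx\in I$ implies $g\in C$. By minimality, the translates of $I$ cover $\R$ and are pairwise equal or disjoint. This is impossible. So $C$ fixes $x$, and the new order is still based at $x$.
\end{proof}

\subsection{Solutions}
Orient the curves on the Conway spheres bounding a block. Let $\hat G$ be a central extension of $G$ by $\gen z$ which satisfies \eqref{eq:lift} and is identified with $\hat P$ over each boundary component $S$. Let $\mathcal R$ be the set of left-orders on $\hat G$ all of whose conjugates restrict into $\Ord(S)$, for every $S$. This set is closed and invariant under conjugation. We call $\hat G$ a \emph{solution} if $\mathcal R$ restricts \emph{onto} every $\Ord(S)$.

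\begin{lemma}\label{lem:onto}
If $\mathcal R\ne\emptyset$, then $\mathcal R$ restricts onto $\Ord(S)$ for each Conway sphere $S$.
\end{lemma}

\begin{proof}
We first describe an operation on $\mathcal R$. Given an order in $\mathcal R$, let $g>1$ have all its powers less than $z$. Let $C\le\hat G$ be the stabiliser of the Dedekind cut $\kappa=\sup_k g^k$, so $g\in C$ and $z\notin C$. Consider the conjugate orders defined by $f>_k1$ if $fg^k>g^k$. Any limit of these as $k\to\infty$ is based at $\kappa$, so $C$ is convex in it. Reverse this limit on $C$. By Lemma \ref{lem:reverse} the result lies in $\mathcal R$.

Suppose $S$ is hyperbolic and $y\in\R$. By minimality and compactness, some order in $\mathcal R$ restricts to an order based at $y$. If the stabiliser of $y$ is trivial, there is only one such order on $\hat P$. If it is $\gen g$ there are two, and both are invariant under conjugation by $g$. The operation above passes from one to the other, because $C\cap\hat P=\gen g$ by Lemma \ref{lem:reverse}.

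Suppose $S$ is Euclidean. The operation with $g=\gamma^{\pm1}$ reverses the restricted order on $\gen\gamma$, and with $g\in\Lambda\setminus\gen\gamma$ it reverses it on $\Lambda$. This produces all four orders.
\end{proof}

\begin{lemma}\label{lem:nonempty}
Consider a block with non-empty boundary. Let $T$ be a calibrated $G$-tree which realises the boundary curves and in which each boundary torus group fixes a cut. Let $\omega$ be an element or a Dedekind cut of $\widetilde\Omega(T)$. If the block has a Euclidean Conway sphere, assume that $\omega$ is not located at an end. Then there are left-orders on $\hat G$ based at $\omega$, and they all lie in $\mathcal R$.
\end{lemma}

\begin{proof}
The stabiliser of $\omega$ embeds in $G$ and contains no non-trivial power of a meridian. It is therefore the fundamental group of an orientable aspherical $3$-manifold which is not closed, and so admits a left-order \cite{BRW}. Every such order extends to an order on $\hat G$ based at $\omega$. Its conjugates are based at the translates of $\omega$, so it suffices to examine the restrictions of this one order.

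For a hyperbolic sphere, extend $\pi$ monotonically and equivariantly by taking suprema. The restricted order is based at $\pi(\omega)$. For a torus or a Euclidean sphere, $\Lambda$ fixes a cut, so its elements are less than $z$ and it is convex. Finally, for a Euclidean sphere, every point of $T$ has a nearest point on the line spanned by the $P$-orbits, since this line is maximal. On the line, the orbits of $\gamma$ are bounded and those of the other elements of $\Lambda\setminus\gen\gamma$ are not. Hence $\gen\gamma$ is convex.
\end{proof}

\section{Left-orderable cyclic branched covers}\label{sec:proof}

\subsection{Strategy and results}
The rest of the argument is devoted to the following proposition.

\begin{prop}\label{prop:solutions}
\begin{enumerate}
\item Consider a block with non-empty boundary, and orient the curve on one of its Conway spheres, if it has any. Then the other curves can be oriented so that the block has a solution.
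\item If $O$ is a single block, then $\Gamma$ acts with infinite image on a calibrated tree.
\end{enumerate}
\end{prop}

The blocks are assembled using the following criterion.

\begin{thm}[Bludov--Glass \cite{BG}, Chiswell \cite{Ch}]\label{thm:BG}
Suppose that each vertex group of a tree product has a non-empty conjugation-invariant set of left-orders, and that the sets at the two ends of each edge restrict to the same set of orders on the edge group. Then the tree product is left-orderable.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose there is more than one block. Starting from one block and working outwards, use Proposition \ref{prop:solutions}(1) to orient all the curves and find a solution for every block. Amalgamating the groups $\hat G$ along the $\hat P$ gives a central extension $\hat\Gamma$ of $\Gamma$ by $\gen z$. It is left-orderable by Theorem \ref{thm:BG}. If there is only one block, let $\hat\Gamma$ be the extension given by the tree $T$ of Proposition \ref{prop:solutions}(2).

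In both cases \eqref{eq:lift} holds in $\hat\Gamma$. We show that the extension splits over $\pi_1(\Sigma_\psi(L))$, as in \cite{Hu} and \cite[Theorem 5.1]{BGH2}. By uniqueness, the lifts $\hat\mu$ satisfy the Wirtinger relations, so they define a homomorphism $\sigma:\pi_1(X(L))\to\hat\Gamma$. Define $\varphi:\pi_1(X(L))\to\Q$ by $\varphi(\mu_i)=k_i/n_i$. Then
\[
g\longmapsto\sigma(g)z^{-\varphi(g)}
\]
is a homomorphism on $\ker\psi=\varphi^{-1}(\Z)$ which kills all conjugates of the $\mu_i^{n_i}$. It descends to a lift of the inclusion $\pi_1(\Sigma_\psi(L))\to\Gamma$.

In the first case we have embedded $\pi_1(\Sigma_\psi(L))$ in a left-orderable group. In the second it acts non-trivially on the ordered set $\widetilde\Omega(T)$. The group of an irreducible orientable $3$-manifold is left-orderable once it has a non-trivial left-orderable quotient \cite[Theorem 1.1]{BRW}, so we are done.
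\end{proof}

Call a hollow or ring block \emph{horizontal} if none of its slopes is vertical. Sections \ref{sub:refl} and \ref{sub:leaf} construct trees for these blocks. With Lemmas \ref{lem:onto} and \ref{lem:nonempty}, this proves Proposition \ref{prop:solutions} for horizontal hollow blocks, which includes part (2). The other blocks are treated in Sections \ref{sub:vert} and \ref{sub:tori}.

\subsection{Ordering the reflections of a horizontal block}\label{sub:refl}
In $O_2$ a horizontal block is Seifert fibred, with fibre $h$, over an orbifold with mirrors. Let $B$ be the universal cover of the base, with an invariant hyperbolic or Euclidean metric having geodesic boundary. The meridians of $W$ act on $B$ as reflections in geodesics, which we call \emph{walls}. Let $\mathcal M$ be the set of these meridians. Define $\varepsilon:W\to\{\pm1\}$ by $whw^{-1}=h^{\varepsilon(w)}$. This is the orientation character of the action on $B$, and its kernel $W^+$ is the torsion-free group of a Seifert manifold.

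A \emph{reflection order} is a linear order on $\mathcal M$ such that conjugation by $w$ preserves or reverses it according to $\varepsilon(w)$, and the orbits of $h$ are unbounded above and below. It is \emph{adapted} to a boundary curve $\gamma=ab=cd$ if the sequence $b,a,c,d$ is monotone.

\begin{lemma}\label{lem:refl}
A horizontal block has a reflection order which is adapted to some orientation of each boundary curve. The orientation of any one curve may be prescribed.
\end{lemma}

\begin{proof}
\emph{Step 1: an action on $\R$.} We construct an action of $W$, with orientation character $\varepsilon$, in which $h$ is a non-trivial translation.

For a ring block, let $a$ act by $x\mapsto-x$, let $h=\sh(1)$, and let $t$ be the translation for which the slope acts trivially. For a hollow block satisfying (a) with no $x_j\in\Z$, let $h=\sh(1)$ and let the $r_j$ be isometric reflections with $f_j=\sh(x_j)$. We call these the \emph{affine} cases.

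In the other cases we choose three geodesics $\ell_j\subset\mathbb H^2$. The $r_j$ are lifts of the reflections in them to the universal cover $\R$ of $\partial\mathbb H^2=\R/\Z$.
\begin{itemize}
\item In case (b), put $\phi_j=\lceil mx_j\rceil-mx_j$, so that $\sum\phi_j=1-m\sum x_j<1$. Take a triangle with angles $\pi\phi_j$. Keeping the other angles fixed, open each ideal vertex slightly so that its two sides become ultraparallel. For the appropriate orientation, $\tau(f_j)\equiv-\phi_j\pmod1$ and $\sum\tau(f_j)=1-\sum\phi_j$.
\item In case (a) with exactly one integer, say $x_3$, put $m=1$. Let $\ell_1$ cross $\ell_3$ so that $\tau(f_2)\equiv x_2$, and let $\ell_2$ be a translate of $\ell_1$ along $\ell_3$. If all three $x_j$ are integers, put $m=1$ and take three geodesics with a common perpendicular. In both cases $\sum\tau(f_j)=0$, as one sees by sliding the ultraparallel geodesics together.
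\end{itemize}
Changing the lifts alters the $\tau(f_j)$ by arbitrary integers with sum zero, so we can arrange that $\tau(f_j)=mx_j$. Put $h=\sh(m)$. If $mx_j\notin\Z$ then $f_j$ is elliptic and the $j$th slope acts trivially. In particular the filling relations hold.

Write $p_r$ for the fixed point of $r\in\mathcal M$. Call a boundary sphere \emph{flat} if its curve $\gamma$ acts trivially. In that case $p_a=p_b\ne p_c=p_d$.

If $S_j$ is not flat then $mx_j\in\Z$ and $\gamma$ is hyperbolic. Its fixed points cut $\R$ into intervals, two per unit period, which it moves in alternating directions. The distinct points $p_a,p_b$ lie in one of these intervals, and likewise $p_c,p_d$. Since $mx_j$ is coprime to $m$ and $ca$ generates $\Lambda/\gen\gamma$, we have $\tau(ca)=\pm1$. So the two intervals are adjacent. If we orient $\gamma$ so that their common endpoint is attracting, then $p_b,p_a,p_c,p_d$ is strictly monotone.

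Composing the action of every $w\notin W^+$ with $\sh(1)$ gives another action of $W$. In it both intervals have moved along by one, so the opposite orientation of $\gamma$ is obtained. We can therefore prescribe the orientation on any one sphere which is not flat. The curves on flat spheres may be oriented arbitrarily.

\smallskip
\emph{Step 2: the constraints on ties.} Order $\mathcal M$ by the points $p_r$. It remains to break ties, and it suffices to do this equivariantly at one level $y$ in each $W$-orbit. Let $W_y$ be the stabiliser of $y$. It meets $\gen h$ trivially, so it acts properly on $B$, and $W_y\cap W^+$ acts freely. Hence the reflections in $W_y$ have pairwise disjoint walls, and we identify them with their walls. These cut $B$ into \emph{pages}, and the stabiliser of a page acts freely on it.

For a flat sphere, the walls of $a$ and $b$ are joined by a segment of $\partial B$ lying in one page, and so are those of $c$ and $d$. \emph{Mark} these segments and their translates by the direction in which the order must increase. This is consistent because the segments have trivial stabilisers.

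We claim that no page is a compact disc bounded by walls and marked segments. The double of such a page along its walls would be a compact planar horizontal surface in the Seifert manifold with group $W^+$. It meets every boundary torus, so all boundary components of the block are flat spheres, and the surface has the given slopes. Thus the block is hollow, $\sum x_j=0$, and we are in the affine case. Capping off the surface gives a sphere which is a cyclic cover of $S^2$ with exactly three branch values. There is no such cover.

\smallskip
\emph{Step 3: breaking ties.} Let $F$ be the stabiliser of a page and $F^+=F\cap W^+$, a free group. The stabiliser of a boundary component of the page is a trivial or maximal cyclic subgroup of $F^+$. By the claim, the marked segments on this component form no cycle. Give the steps between consecutive walls periodic, rationally independent increments with the marked signs, omitting one unmarked step if the component is a circle. This orders its walls invariantly.

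The cosets of a trivial or maximal cyclic subgroup of a free group have an invariant linear order \cite{ADS}. Use this to order each $F^+$-orbit of boundary components, and place the orbits one after another. If $F\neq F^+$, the elements of $F\setminus F^+$ pair off these orbits. In that case order one orbit from each pair, and place their images below them in reverse order. We have now ordered the walls of each page equivariantly, respecting the marks.

An element stabilising a wall exchanges its two pages exactly when $\varepsilon=-1$. So we can also order the two pages at each wall equivariantly. We combine these local orders by a variant of a construction of Dicks and \v Suni\'c \cite{DS}. Consider the path from a wall $r$ to a wall $r'$ in the bipartite tree of walls and pages. Give each interior vertex the sign $+1$ if its predecessor on the path is less than its successor in the local order, and $-1$ otherwise. The sum $\nu(r,r')$ is odd and antisymmetric. Inspecting the median of three distinct walls gives
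\[
\nu(r,r')+\nu(r',r'')+\nu(r'',r)=\pm1 .
\]
Hence $\nu>0$ is transitive. It defines an equivariant linear order which extends the order on each page, as required.
\end{proof}

\subsection{The leaf space of a horizontal block}\label{sub:leaf}

\begin{lemma}\label{lem:leaf}
An adapted reflection order determines a calibrated $G$-tree $T$ which realises the boundary curves, and on which $G$ acts with infinite image. For a ring block with a strand of order at least $3$, the torus group is the stabiliser of an end of $T$.
\end{lemma}

\begin{proof}
Order $\mathcal M\times\Q$ lexicographically, let $W$ act on $\Q$ through $\varepsilon$, and complete. We get a new action of $W$ on $\R$ in which $h$ has no fixed point, and the reflections have distinct fixed points $p_r$, arranged in the given order.

The universal cover of the block in $O_2$ is equivariantly homeomorphic to $B\times\R$ with the diagonal action. Indeed, both are line bundles over $B$, and the space of equivariant increasing homeomorphisms between corresponding fibres is non-empty and contractible. The surfaces $B\times\{y\}$ therefore define a foliation of the block. The singular line of $r$ lies in the leaf at level $p_r$, so each leaf contains at most one singular line.

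Pull this foliation back from the underlying space to the universal cover $Y$ of the block in $O$. A leaf of $Y$ through a singular line of order $n_i$ consists of $n_i$ sheets joined along that line, and contains no other singular line. Let $T$ be the set of leaves of $Y$.

\smallskip
\emph{Step 1: leaves separate.} We claim that the local sides of a leaf at any point lie in distinct components of its complement, and that a transverse arc meets each leaf at most once. Take the manifold cover of the block given by $\theta$, and double it along its boundary. By the folding retraction it suffices to prove the claim for the universal cover of this closed manifold $M$.

Split open the leaves through the branch curves to get a lamination $\lambda$ of $M$. The doubled block in $O_2$ is also horizontally foliated, so its universal cover is foliated by planes. Each leaf of $\lambda$ covers a leaf of this orbifold. Thus it is not a sphere, and it is $\pi_1$-injective in the complement of the branch curves. Since $\lambda$ misses these curves, it has no vanishing cycle.

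The branch curves are $\pi_1$-injective in the adjacent sheets. So the universal cover of a complementary region is a tree-like union of pieces (polygon)${}\times\R$ and $I$-bundles over simply connected sheets, and the two faces of each $I$-bundle lie in different boundary planes. The complementary regions are therefore irreducible, with incompressible and end-incompressible boundary. By Gabai and Oertel \cite{GO}, a lamination with these properties is essential, its leaves lift to properly embedded planes, and an efficient transverse arc meets each plane at most once. Our transverse arcs are efficient, as they cross complementary regions along $I$-fibres. This proves the claim.

\smallskip
\emph{Step 2: $T$ is a tree.} A \emph{vertical segment} in $Y$ is a lift of a compact segment of $\{x\}\times\R$, where $x$ lies on no wall. By Step 1 it embeds in $T$, and the leaves common to two vertical segments form an interval. We show that this interval is closed.

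If it is not a point, choose a non-singular leaf in it. Join the two segments by a path in this leaf which develops to a geodesic $\eta\times\{y\}\subset B\times\R$, and sweep $\eta$ vertically. The resulting rectangle meets finitely many singular lines, each in one point and at distinct levels. Lines with $n_i=2$ do not obstruct lifting it to $Y$. So the rectangle lifts until one of the segments ends, or until it first meets a line with $n_i\ge3$. At that level the two segments still meet a common leaf, in adjacent sheets. They then enter the two sectors adjacent to the one they came from. These are distinct as $n_i\ge3$, so the segments have no further leaf in common. The same holds in the opposite direction.

A connected union of finitely many images of vertical segments is thus a finite graph, and by Step 1 it is a tree. So $T$ is a tree. Its only branch points are leaves through singular lines. At such a leaf the isotropy group acts simply transitively on the directions and is embedded in $\R/\Z$ by $\theta$. This gives invariant cyclic orders, which calibrate $T$. Distinct isotropy groups fix distinct points, so the image of $G$ is infinite.

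The argument also shows that a vertical ray meets the image of any vertical segment in a compact set. Hence it defines an end of $T$.

\smallskip
\emph{Step 3: the boundary spheres.} Suppose that $p_b<p_a<p_c<p_d$; the other case is symmetric. Then $\gamma=ab=cd$ moves $p_a$ up and $p_c$ down, so
\[
y=\lim_{k\to\infty}\gamma^kp_a\ \le\ y'=\lim_{k\to\infty}\gamma^kp_c .
\]
Let $J,J'$ be the components of $\R\setminus\operatorname{Fix}(\gamma)$ containing $p_a,p_c$. All reflections in the group of the sphere have their fixed points in $\gen{a,c}$-translates of $J\cup J'$, so none has its fixed point in $[y,y']$. In the boundary plane, the strip with levels in $[y,y']$ therefore covers an annulus or circle isotopic to $\gamma$. The strips with levels in $J$ and $J'$ cover the two complementary discs.

Lift the middle strip to a $\gamma$-invariant strip in $Y$, lying between the $D$-invariant and $D'$-invariant lifts of these discs. A vertical segment extending slightly beyond the strip on both sides maps to an arc of $T$ which $\gamma$ sends into its own interior. The leaves it meets at the levels $\gamma^kp_a$ pass through cone points of the first disc, so they are vertices of $T_D$. Thus one end portion of the arc is a ray in $T_D$ which $\gamma$ sends into itself, that is, an attracting ray of the axis. The same holds for $T_{D'}$ at the other end. So $v_b,v_a,v_c,v_d$ occur in this order. If the sphere is Euclidean, their orbits span the image of a complete vertical line, which is maximal by Step 2. Hence $T$ realises $\gamma$.

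\smallskip
\emph{Step 4: the boundary torus.} In a ring block, the torus group $\Lambda$ fixes the end defined by a vertical ray $I$ in its boundary plane. Suppose that $g$ fixes this end and that some strand has order at least $3$. Every wall carries singular lines of that strand at arbitrarily high levels. By Step 2, the geodesic joining $I$ to $gI$ in a common leaf crosses no wall. The complement in the block of the preimage of the mirror is homotopy equivalent to the boundary torus, so $g\in\Lambda$.
\end{proof}

\subsection{Hollow blocks with vertical slopes}\label{sub:vert}
Orient all the vertical curves as $h$. The construction works equally with $h^{-1}$, and allows either orientation of a non-vertical curve. So any one orientation can be prescribed.

If all three slopes are vertical, join the attracting ends of $h$ in the three trees $T_{D_j}$ at a trivalent junction, and extend equivariantly. The stabiliser of each of these ends is $\gen h$, so any cyclic order at the junction is invariant. This tree realises all three curves. The line of a Euclidean sphere is maximal because it passes through infinitely many junctions in each direction.

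Now suppose that only $S_2$ and $S_3$ have vertical slope. Then $G=D_1*_hG_0$, where $G_0=\gen{D_2,D_3}$. Define a group $\bar G_0$ and a calibrated $\bar G_0$-tree $T_0$ as follows, where $\gamma$ is the curve on $S_1$.
\begin{itemize}
\item If $S_1$ is filled, $\bar G_0=G_0$ is the group of a rational tangle. It is a free product of two meridional subgroups, and $T_0$ is its Bass--Serre tree.
\item If $S_1$ is unfilled and hyperbolic, $\bar G_0=G_0$ and $T_0=T_\gamma$.
\item If $S_1$ is unfilled and Euclidean, $\bar G_0=G_0/\gen\gamma$ is infinite dihedral and $T_0$ is a line.
\end{itemize}
Since $h$ meets $\gamma$ essentially, it fixes no point of $T_0$, and it has a unique axis, which joins two ends. For $j=2,3$ the points $v_{b_j},v_{a_j}$ are distinct and lie on this axis. The stabiliser in $\bar G_0$ of the attracting end is infinite cyclic, by properness or by Lemma \ref{lem:cut}. Write it as $\gen u$, with $h=u^k$ and $k\ge1$.

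\begin{lemma}\label{lem:root}
There is a group $D^+$ generated by $D_1$ and $u$, with $u^k=h$, and a calibrated $D^+$-tree $T^+\supset T_{D_1}$ in which the attracting end of $h$ has stabiliser $\gen u$.
\end{lemma}

\begin{proof}
Write $D_1=\gen a*\gen b$. If $a$ and $b$ both have order $2$, let $D^+=\gen{a,u\mid a^2,(au)^2}$ act on a line.

Otherwise let $D^+=D_1*_h\gen u$, and let $\ell$ be the axis of $h$ in $T_{D_1}$. Call the $h$-translates of $[v_b,v_a]$ the \emph{short} edges of $\ell$, and its other edges \emph{long}. Each edge of $T_{D_1}$ lies on exactly two translates of $\ell$, once as a short edge and once as a long one. Let $u$ act on $\ell$ as a $k$th root of $h$ such that $u^j$ sends short edges into the interiors of long edges for $0<j<k$. Form $T^+$ by gluing copies of $T_{D_1}$ along translates of $\ell$, in the pattern of the Bass--Serre tree of $D^+$.

Passing to an adjacent copy identifies a vertex with an interior point of a long edge. On the only other line through that point the edge is short, so the next passage again leads to the interior of a long edge. By induction no two vertices are identified, and no vertex acquires new directions. So $T^+$ is calibrated.

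As $D_1$ is not dihedral, distinct cosets of $\gen h$ give lines in $T_{D_1}$ with compact intersection. The same is then true of distinct cosets of $\gen u$ in $T^+$, which gives the stabiliser of the end.
\end{proof}

Join the attracting ends of $h$ in $T_0$ and $T^+$ by a junction, and extend equivariantly under $\bar G_0*_{\gen u}D^+$. The group $G$ acts on the resulting calibrated tree. The points $v_{b_1},v_{a_1},v_{a_j},v_{b_j}$ occur in this order for $j=2,3$, and Euclidean lines are maximal as before. So the tree realises both vertical curves. If $S_1$ is unfilled and hyperbolic it also realises $\gamma$.

If $S_1$ is unfilled and Euclidean, choose $\omega$ in Lemma \ref{lem:nonempty} at an interior point of an edge of $T_0$. The lattice $\Lambda$ of $S_1$ fixes a cut at the junction, $\gamma$ acts trivially, and $\Lambda/\gen\gamma$ acts freely on the orbit of $\omega$. So orders based at points of this orbit restrict into $\Ord(S_1)$, and the conclusion of that lemma still holds. In all cases $\mathcal R\neq\emptyset$, and Lemma \ref{lem:onto} shows that $\hat G$ is a solution.

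\subsection{Ring blocks and Seifert blocks}\label{sub:tori}
Here we must also show that $\mathcal R$ restricts onto $\Ord(S)$ for each boundary torus. It suffices that the torus group $\Lambda$ be the full stabiliser of a cut $\omega$ allowed in Lemma \ref{lem:nonempty}, since an order based at $\omega$ can be chosen freely on that stabiliser.

\smallskip
\emph{Ring blocks with vertical slope.} Following the Bass--Serre tree of $D*_h\Lambda$, join the attracting ends of $h^{\pm1}$ in the trees $t^jT_D$, $j\in\Z$, at one junction. Order the directions there cyclically by $j$. This tree realises $h^{\pm1}$. The cut at the junction corresponding to $j=\pm\infty$ has stabiliser $\Lambda$.

\smallskip
\emph{Horizontal ring blocks with a strand of order at least $3$.} There is no Euclidean Conway sphere, so Lemmas \ref{lem:refl} and \ref{lem:leaf} provide the tree and the cut.

\smallskip
\emph{Horizontal ring blocks with both strands of order $2$.} Now $G=W$. Put
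\[
\hat G=\{(w,s)\in W\times\tfrac12\Z:\ \varepsilon(w)=(-1)^{2s}\},\qquad z=(1,1).
\]
The group $W^+$ is generated by $t$, $t'=ata$ and the central element $h$, and the lattice of the sphere is $\gen{tt'^{-1},h}$. As the slope is not vertical, there is a homomorphism $\chi:W^+\to\R$ which kills it and takes any prescribed rationally independent values on $t$ and $h$.

Order $\hat G$ first by $s$, then by $\chi$, and then by any left-order on $\ker\chi$. The conjugates of $\chi$ also kill the slope and not $h$, so this order lies in $\mathcal R$. The orders on $\Lambda$ obtained in this way are dense among all its orders. Since $\mathcal R$ is compact, it restricts onto $\Ord(S)$ for the torus.

\smallskip
\emph{Seifert blocks.} The base orbifold group $G/\gen{\text{fibre}}$ acts properly on the universal cover $T$ of a spine having the cone points as univalent vertices. Each cone point group is cyclic and acts simply transitively on the directions at its vertex. If it contains the image of a meridional subgroup, extend the restriction of $\theta$ to an embedding of the cone point group in $\R/\Z$. Otherwise choose any embedding. With any equivariant choice at the remaining vertices, these embeddings calibrate $T$. Each boundary curve of the base has infinite order and generates the stabiliser of an end of its axis. The stabiliser of this end in $G$ is the group of the corresponding torus.

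\smallskip
Together with Lemmas \ref{lem:onto} and \ref{lem:nonempty}, this completes the proof of Proposition \ref{prop:solutions}, and so of Theorem \ref{thm:main}. \qed

\section{The general question}\label{sec:open}

Theorem \ref{thm:main} falls short of the question in \cite[Section 6.3]{BGH} in two ways. First, its conclusion is left-orderability. The $L$-space Conjecture predicts that the covers $\Sigma_\psi(L)$ are also $NLS$ and $CTF$, but we do not prove this, and we do not construct representations into $\widetilde{PSL_2}(\R)$.

Second, we do not treat links for which $\Sigma_2(L)$ has a hyperbolic piece. The gluing argument of Section \ref{sec:trees} does not depend on the blocks being fibred. The Seifert structure is used in Proposition \ref{prop:slopes} and Lemma \ref{lem:refl}, to replace an arbitrary left-order by actions which are reversed by the covering involution, and in Lemma \ref{lem:leaf}, to realise these actions by foliations. We know of no substitute for these steps in a hyperbolic piece.

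\end{document}
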